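\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\chol}{\operatorname{chol}}

\title[Absolute quasi-information criteria for L\'evy driven SDE]
{Absolute quasi-information criteria for L\'evy driven SDE:\\ nearly parametric rates in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far a candidate model is from the truth, for a L\'evy driven SDE observed at high frequency with unknown noise law. Criteria of AIC type estimate this divergence only up to an unknown constant, and for independent data the constant suffers from the curse of dimensionality. We prove that the curse disappears when the noise has small jumps. The path average of any polynomial in the drift, the scale and their derivatives can be estimated over a horizon $T$ at the rate $T^{-1/2+O(1/s)}$, where $s$ is the smoothness of the coefficients. The exponent does not depend on the dimension, ergodicity is not assumed, and coordinates may be unobserved. The resulting criterion compares parametric and nonparametric models on one scale and can reject all of them. A minimax lower bound shows that a loss of order $1/s$ in the exponent is unavoidable. A second lower bound shows that the dimension-free estimate fails for Brownian noise.
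\end{abstract}

\section{Introduction}

Let $X=(X^1,\dots,X^D)$ be a process with blocks $X^i\in\R^m$ and total dimension $d=mD$, which solves the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX^i_t=a_i(X_t)\,dt+c_i(X_{t-})\,dZ^i_t,\qquad i=1,\dots,D.
\end{equation}
Here $Z^1,\dots,Z^D$ are independent standardized L\'evy processes in $\R^m$, independent of $X_0$. The data are the values of the first $D_0\le D$ blocks at the times $t_k=kh$, $0\le k\le n$. We put
\[
T=nh,\qquad \pi_n(F)=\frac1n\sum_{k=0}^{n-1}F(X_{t_k}).
\]
The coefficients and the laws of the noises are unknown. For $D=1$ this is the model of Eguchi and Masuda \cite{EM} with a square scale matrix. For large $D$ it is a network.

Let $S'$ and $a'$ be candidates for $S_i=c_ic_i^\top$ and $a_i$. The Gaussian quasi-likelihood judges them by the Kullback--Leibler type divergences
\begin{equation}\label{div}
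\frac12\pi_n\Big(\tr(S'^{-1}S_i-I_m)+\log\frac{\det S'}{\det S_i}\Big),
\qquad
\frac12\pi_n\big((a'-a_i)^\top S_i^{-1}(a'-a_i)\big).
\end{equation}
Our objective is to estimate these numbers themselves. We also treat quantities such as $\pi_n(|\partial_ja_i|^2)$, which measure the failure of a nonparametric hypothesis.

The criteria of Akaike \cite{Aka} and Schwarz \cite{Sch} were adapted to ergodic SDEs in \cite{Uch,EU}. For unknown L\'evy noise, the correct penalties were found in \cite{EM}. These criteria are relative: they discard a term common to all candidates, such as $\pi_n(a_i^\top S_i^{-1}a_i)$. That term is needed to decide whether any candidate is correct, and it is a quadratic functional of an unknown function of $d$ variables. From $n$ independent observations, with smoothness $s<d/4$, such functionals cannot be estimated faster than $n^{-4s/(4s+d)}$ \cite{BR,BM,RTLV}. Nonparametric testing and variable selection deteriorate with the dimension in a similar way \cite{IS,CD}. Sufficiently smooth ergodic diffusions are locally asymptotically equivalent to Gaussian shift models \cite{DR}, so one might expect the same for \eqref{sde}.

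We show that this expectation is wrong. Let $\Phi$ be a polynomial in the observed coefficients and their derivatives in the observed directions. Under the assumptions of Section \ref{s:pre}, Theorem \ref{main} gives an estimator with
\begin{equation}\label{intro}
\PP\big(|\hat\Phi_n-\pi_n(\Phi)|>\lambda\big)\le C\exp\big(-T\lambda^{2+s_0/s}\big)
\end{equation}
for small $\lambda$ and sufficiently small $h$. The number $s_0$ depends only on the order of $\Phi$ and on an index of the small jumps. The constant $C$ does not depend on $D$ or $D_0$. No stability of $X$ is required, so the drift itself need not be estimable. Theorem \ref{low} shows that the exponent $2+s_0/s$ cannot be lowered below $2+1/s$, even for fully observed ergodic systems.

The idea is visible for $d=1$ and $c=1$. Let $\sigma^2$ and $\nu$ be the Gaussian variance and the L\'evy measure. Two consecutive increments $\Delta_1,\Delta_2$ of duration $\delta$ measure the drift twice at almost the same point $x$. However, the noise of the first measurement moves the point, and
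\[
\delta^{-2}\E_x[\Delta_1\Delta_2]\to a(x)^2+\sigma^2\partial a(x)+\int z\{a(x+z)-a(x)\}\nu(dz).
\]
For Brownian noise the extra term can conceal $a^2$ completely (Theorem \ref{brown}). With jumps it can be measured separately. If $f$ vanishes near zero, then $\delta^{-2}\E_x[f(\Delta_1)\Delta_2]\to\int f(z)a(x+z)\nu(dz)$. For a suitable $f$, learned from the data, this is a numerical differentiation formula of high order. We use this to realize both differentiation and multiplication by the drift as operations on increments, and then compose them.

The closest idea known to us is in the learning of spin systems from Glauber dynamics \cite{BGS,GMM}; see \cite{SWMM} for the Gaussian case. Gaitonde, Moitra and Mossel \cite{GMM} multiply nearby updates to detect a squared influence, without mixing and with hidden sites. There each update resamples one site and erases its previous noise, whereas in \eqref{sde} all coordinates move together and the noise accumulates. Non-Gaussianity is known to help identification in linear dynamics \cite{Gei,RH}. The high-dimensional results \cite{BI,MPP,DJ} concern parametric drifts of fully observed SDEs, and the tests of fit \cite{KK,BrR} rely on ergodicity. We know of no earlier bound of the form \eqref{intro}.

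Section \ref{s:pre} contains the assumptions. The estimator is constructed in Section \ref{s:est} and applied to model comparison in Section \ref{s:ic}. Section \ref{s:low} gives the lower bounds, and Section \ref{s:proofs} all the proofs.

\section{Preliminaries}\label{s:pre}

\subsection{Basic notation}

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $A^{\otimes2}=AA^\top$ and $A[B]=\tr(AB^\top)$. The lower triangular Cholesky factor of a positive definite matrix $A$ is $\chol(A)$. The derivative in the $j$th of the $d$ scalar coordinates is $\partial_j$, and the gradient in the block $x^i$ is $\nabla_i$. The Gaussian covariance and L\'evy measure of $Z^i$ are $\Sigma_i$ and $\nu_i$. The filtration $(\F_t)$ is generated by $X_0$ and the noises.

For $F$ of class $C^k$, let
\begin{equation}\label{norm}
\|F\|_k=\sum_{r=0}^k\ \sum_{j_1,\dots,j_r}\ \sup_x|\partial_{j_1}\cdots\partial_{j_r}F(x)|,
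\end{equation}
summed over the entries if $F$ is vector or matrix valued. This is a version of the triple norm of interacting particle systems \cite{Lig}. For fixed $d$ it is equivalent to the usual $C^k$ norm. It stays bounded as $d\to\infty$ for smooth functions of boundedly many coordinates, and for weighted sums of such functions with bounded total absolute weight.

\subsection{Assumptions}

Fix an integer $s\ge4$ and constants $\gamma\ge0$ and $K,K_0\ge1$.

\begin{ass}[Moments]\label{a1}
For all $i$, $\E[Z^i_1]=0$, $\E[(Z^i_1)^{\otimes2}]=I_m$ and $\int|z|^s\nu_i(dz)\le K$.
\end{ass}

\begin{ass}[Smoothness and non-degeneracy]\label{a2}
For all $i$, $\|a_i\|_s+\|c_i\|_s\le K$. For $i\le D_0$, the matrix $c_i(x)$ is lower triangular with positive diagonal, and $\|c_i^{-1}\|_s\le K$.
\end{ass}

Triangularity does not restrict the form of $S_i$. It is no restriction on the model if $Z^i$ is rotation invariant or $c_i$ is constant.

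\begin{ass}[Small jumps]\label{a3}
For $i\le D_0$, $0<r\le1$ and every polynomial $P$ on $\R^m$ of degree at most $s$ whose coefficient vector has norm one,
\[
\int_{|z|\le r}|z|^2P(z/r)^2\,\nu_i(dz)\ge K^{-1}r^{\gamma+2}.
\]
\end{ass}

This holds if, near the origin and on some open cone, $\nu_i$ dominates a positive multiple of $|z|^{\gamma-m}dz$. Thus $\gamma=0$ works for normal inverse Gaussian, tempered stable and bilateral gamma jumps, and $\gamma=m$ works for compound Poisson jumps with Gaussian sizes. Symmetry is not needed.

\begin{ass}[Activity]\label{a4}
Let $V_i(r)=\Sigma_i+\int_{|z|\le r}z^{\otimes2}\nu_i(dz)$. For $i\le D_0$ and $0<r\le1/K_0$,
\[
\tr V_i(r)+r^2\nu_i(|z|>r)\le K_0\,\lambda_{\min}\{V_i(r)\}.
\]
\end{ass}

This is a small-time form of Feller's stochastic compactness condition. It holds if $\Sigma_i$ is positive definite, or if the noise is pure jump with L\'evy density of exact order $|z|^{-m-\beta}$ near zero, $0<\beta<2$. It is used only to handle a state-dependent scale.

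\subsection{Differential polynomials}

Let $\varphi$ range over the following functions of a matrix $c$: the entries of $c$, the entries of $c^{-1}$, and $\log\det c$. The \emph{basic functions} are the $\varphi(c_i)$ and the entries of $a_i$, for $i\le D_0$. A \emph{monomial} is a product of basic functions and of their partial derivatives in observed coordinates. Its \emph{order} is the number of factors plus the total number of differentiations.

Fix an integer $q\ge2$. A \emph{differential polynomial of order $q$} is a sum of at most $K$ terms $\omega\Phi_0$. Here $\Phi_0$ is a monomial of order at most $q$, possibly the constant $1$, and $\omega$ is a known Borel function of the observed coordinates with $|\omega|\le K$. For example, $|\partial_ja_i|^2$ has order $4$. So do the integrands in \eqref{div}, when $a'$, $S'$ and $S'^{-1}$ are bounded functions of the observed coordinates.

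Except in the lower bounds, $C\ge1$ denotes a constant that depends only on $(m,q,s,\gamma,K,K_0)$ and may change from line to line.

\section{Estimation of the divergences}\label{s:est}

Put $B=(q+1)(\gamma+8)$, $s_0=4qB$ and $\kappa=(40K_0)^2$.

\begin{thm}\label{main}
Suppose that Assumptions \ref{a1}--\ref{a4} hold with $s\ge s_0$, and let $\Phi$ be a differential polynomial of order $q$. If $0<\lambda\le1/C$ and $h\le\lambda^\kappa$, then the estimator $\hat\Phi_n$ defined below satisfies
\begin{equation}\label{dev}
\PP\big(|\hat\Phi_n-\pi_n(\Phi)|>\lambda\big)\le C\exp\big(-T\lambda^{2+s_0/s}\big)
\end{equation}
for every $T$, $D$, $D_0$ and every law of $X_0$.

If the scales of the observed blocks are known to be constant, then Assumption \ref{a4} can be dropped and $h\le\lambda^{s_0/s}$ suffices.
\end{thm}

The rate of convergence is therefore $T^{-1/(2+s_0/s)}$. The construction has three stages: we normalize the scale, estimate products of local operators, and correct their biases. The tuning parameters are
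\[
M=\lfloor s/q\rfloor-1,\qquad \ell=\lambda^{1/(M-B)}.
\]
Since $s\ge s_0$, we have $M-B\ge s/(2q)\ge M/2$, and hence
\begin{equation}\label{tune}
\ell^{2M}\ge\lambda^{2+s_0/s},\qquad \lambda\le\ell^{M/2},\qquad \lambda^{s_0/s}\le\ell^3 .
\end{equation}
Let $\delta$ and $\tau$ be the smallest multiples of $h$ with $\delta\ge\ell^3$ and $\tau\ge\ell^{32K_0M}$. Then $\delta\le2\ell^3$, $\tau\le2\ell^{32K_0M}$ and $h\le\tau^{24K_0}$.

The hypotheses of Theorem \ref{main} are in force throughout this section, so $\ell$ may be taken as small as needed. We also suppose that $T\ell^{2M}\ge1$. Otherwise \eqref{dev} is trivial and we set $\hat\Phi_n=0$.

\subsection{Scale}

Fix $i\le D_0$ and let $\rho(y)=y^2/(1+y^2)$. For a sampling time $t\le T-\tau$, a vector $u\in\R^m$ and a unit vector $e$, put
\[
\hat\Psi_t(u)=\tau\sum_{t<t_k\le t+\tau}\rho\big(u\cdot(X^i_{t_k}-X^i_{t_{k-1}})\big),
\qquad
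\hat R_t(e)=\sup\{R\ge0:\hat\Psi_t(Re)\le1\}.
\]
Let $\bar R_i$ be the largest integer power of $2$ not exceeding the median of $\hat R_{k\tau}(e_1)$, $0\le k<\lfloor T/\tau\rfloor$. If the median is infinite, set $\bar R_i=1$.

Let $\Lambda=\ell^{-1/(m+1)}$. Let $\hat{\mathcal B}_t\subset\R^m$ be the star-shaped set whose radius in direction $e$ is $\hat R_t(e)/\bar R_i$, truncated to $[\Lambda^{-1},\Lambda]$. Write $\mathcal I(\mathcal B)$ for the second moment matrix of the uniform distribution on a set $\mathcal B$, and define
\[
\hat c_{i,t}=\chol\big\{\mathcal I(\hat{\mathcal B}_t)^{-1}\big\}.
\]
This estimates $c_i(X_t)$ up to a constant right factor.

\begin{lem}\label{spot}
There is a non-random set $\mathcal R_i$ of at most $C$ numbers with $\PP(\bar R_i\notin\mathcal R_i)\le\exp(-T)$ and the following property. Replace $\bar R_i$ by any fixed element of $\mathcal R_i$. Then there is a non-random lower triangular $U_i$, with positive diagonal and $|U_i|+|U_i^{-1}|\le C$, such that $\bar c_i=c_iU_i$ satisfies, for all $\varphi$ and $t$,
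\[
|\varphi(\hat c_{i,t})|\le C\ell^{-1},\qquad
\E\big[|\varphi(\hat c_{i,t})-\varphi(\bar c_i(X_t))|\,\big|\,\F_t\big]\le C\ell^{M+1}.
\]
\end{lem}

For a constant scale we simply take $\hat c_{i,t}=\bar c_i=I_m$, $U_i=c_i^{-1}$ and $\tau=0$.

In Proposition \ref{words} and Lemma \ref{ops}, each $\bar R_i$ is frozen at an element of $\mathcal R_i$. We write $\bar\Sigma_i$ and $\bar\nu_i$ for the characteristics of $\bar Z^i=U_i^{-1}Z^i$, so that $c_i\,dZ^i=\bar c_i\,d\bar Z^i$.

\subsection{Expansion of moments}

For $f\in C_c^\infty(\R^m)$ with $f(0)=0$, consider the operator
\begin{equation}\label{probe}
F\longmapsto\lim_{t\downarrow0}\frac1t\,\E_x\Big[f\big(\bar c_i(x)^{-1}(X^i_t-x^i)\big)F(X_t)\Big].
\end{equation}
Fix a smooth $\chi:\R^m\to[0,1]$ that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. For a polynomial $P$ with $P(0)=0$, we denote \eqref{probe} by $[P]_i$ when $f(z)=(P\chi)(z/\ell)$, and by $[P]^+_i$ when $f(z)=(P\chi)(\ell z)$. These operators are called \emph{probes}. Only the finitely many polynomials appearing in Section \ref{s:bias} will be used.

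Multiplication by $\varphi(\bar c_i)$ is called a \emph{multiplier}. A \emph{word} $\mathsf W$ is a composition of probes and multipliers.

Each word has an empirical counterpart. Start a clock at time $t$ and read $\mathsf W$ from left to right. When the clock shows $u$:
\begin{itemize}
\item a multiplier contributes the factor $\varphi(\hat c_{i,u})$;
\item a probe contributes the factor $f\big(\hat c_{i,u}^{-1}(X^i_{u+\delta}-X^i_u)\big)$ and advances the clock by $\delta$.
\end{itemize}
Let $Y_t(\delta)$ be the product of all the factors. Suppose that $\mathsf W$ contains $p\le q$ probes. Let $\varpi_1,\dots,\varpi_M$ solve the Vandermonde system $\sum_j\varpi_jj^r=1_{\{r=p\}}$, $0\le r<M$. With $L=(qM\delta+\tau)/h$, define the Richardson extrapolation
\[
\Xi_t=\delta^{-p}\sum_{j=1}^M\varpi_jY_t(j\delta),\qquad
\hat{\mathsf W}_n(\omega)=\frac1n\sum_{k=0}^{n-L}\omega(X_{t_k})\,\Xi_{t_k}.
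\]
Below, $\mathsf W1$ is the result of applying $\mathsf W$ to the constant function $1$.

\begin{prop}\label{words}
Let $|\omega|\le K$, and let $\mathsf W$ have at most $q'$ probes and at most $q'$ multipliers, where $1\le q'\le q$. Then $\sup|\mathsf W1|\le C\ell^{-2q'}$, and
\[
\PP\Big(|\hat{\mathsf W}_n(\omega)-\pi_n(\omega\,\mathsf W1)|>C\ell^{M-4q'}\Big)\le2\exp(-T\ell^{2M}).
\]
\end{prop}

\subsection{Bias corrections}\label{s:bias}

Fix $i\le D_0$ and omit it from the notation. Multi-indices $\alpha,\alpha'$ range over $1\le|\alpha|,|\alpha'|\le M$, and probes of vectors and matrices are taken entrywise. If $P$ has no constant or linear term, then $\mu(P)=[P]1$ is a constant; see \eqref{one} below. The following quantities are also constant:
\[
H=\big(\mu(|z|^2z^{\alpha+\alpha'})\big)_{\alpha,\alpha'},\qquad
\mathsf m=\ell[z]1-\ell^{-1}[z]^+1,\qquad
\mathsf v=\ell^{-2}[z^{\otimes2}]^+1 .
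\]
Define the operators
\begin{equation}\label{def}
\begin{aligned}
(\mathsf e_\alpha)_\alpha&=H^{-1}\big([|z|^2z^\alpha]-\mu(|z|^2z^\alpha)\big)_\alpha,
&\qquad \mathsf D&=\ell^{-1}(\bar c^{\,\top})^{-1}(\mathsf e_\alpha)_{|\alpha|=1},\\
\mathsf A&=\bar c\,\Big\{\ell[z]-\mathsf m-\ell\sum_\alpha\mu(z\,z^\alpha)\,\mathsf e_\alpha\Big\},
&\mathsf C_\varphi&=\varphi\big(\bar c\,\chol(\mathsf v)\big).
\end{aligned}
\end{equation}
We write $O(\varepsilon)$ for an operator $\mathsf R$ such that $\|\mathsf RF\|_k\le C\varepsilon\|F\|_{k+M+1}$ whenever $k+M+1\le s$.

\begin{lem}\label{ops}
We have $|H^{-1}|\le C\ell^{-\gamma}$, $|\mathsf v|+|\mathsf v^{-1}|\le C$, and
\[
\mathsf D=\nabla_i+O(\ell^{M-2-\gamma}),\qquad
\mathsf A=a_i+O(\ell^{M-2-\gamma}),\qquad
\mathsf C_\varphi=\varphi(c_i)+O(\ell^M),
\]
where functions act by multiplication.
\end{lem}

We can now define $\hat\Phi_n$. It is the sum of the estimators of the terms $\omega\Phi_0$, each obtained as follows.
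\begin{itemize}
\item[(i)] Multiplication by $\partial_jF$ is the commutator of $\partial_j$ with multiplication by $F$. Use this repeatedly to write $\Phi_0$ as a signed sum of at most $2^q$ compositions applied to $1$. Each composition consists of at most $q$ operators, and each of these is a $\partial_j$ or a basic function.
\item[(ii)] Replace these operators by the corresponding entries of $\mathsf D$, $\mathsf A$ and $\mathsf C_\varphi$, and expand. The result is a linear combination of words with at most $q$ probes and at most $q$ multipliers. Its coefficients are functions of the constants $\mu(P)$, $\mathsf m$ and $\mathsf v$.
\item[(iii)] Replace each word by $\hat{\mathsf W}_n(\omega)$. In the constants, replace each single probe $\mathsf W$ applied to $1$ by $\hat{\mathsf W}_n(1)$. If a required inverse or Cholesky factor does not exist, return $0$.
\end{itemize}

\begin{rem}[Scope]
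Assumption \ref{a2} requires bounded coefficients. Suppose instead that the coefficients agree, on an open set $G$, with coefficients that satisfy it. By pathwise uniqueness, \eqref{dev} then holds with the probability of leaving $G$ by time $T$ added to its right-hand side.

The numbers $s_0$ and $\kappa$ have not been optimized, and we make no claim about performance at moderate sample sizes. For an unknown state-dependent scale, the best rate requires much finer sampling than the condition $nh^2\to0$ of \cite{EM}. For a constant scale, that condition is more than enough.
\end{rem}

\section{Model comparison and probability of correct selection}\label{s:ic}

Consider finitely many candidate models $\mathcal M_k$. Each is described by an integer complexity $p_k\ge0$ and a family $\{\Phi_\theta:\theta\in\Theta_k\}$ of nonnegative differential polynomials of order $q$. Its divergence is
\[
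\cK_k=\inf_{\theta\in\Theta_k}\pi_n(\Phi_\theta).
\]
We call it \emph{correct} if $\Phi_\theta\equiv0$ for some $\theta\in\Theta_k$. Here are some examples.
\begin{itemize}
\item For a parametric scale or drift, as in \cite{EM}, take the integrands in \eqref{div}. The parameter need not be identifiable.
\item For the hypothesis that $a_i$ or $c_i$ does not depend on $x_j$, take $|\partial_ja_i|^2$ or $|\partial_jc_i|^2$.
\item For the absence of interaction between $x_j$ and $x_{j'}$ in $a_i$, take $|\partial_j\partial_{j'}a_i|^2$.
\item For the unrestricted model, take $\Phi=0$ and give it the largest complexity.
\end{itemize}

Choose finite sets $\Theta_k'\subset\Theta_k$ such that every $\Phi_\theta$ with $\theta\in\Theta_k$ is within uniform distance $\lambda$ of some $\Phi_{\theta'}$ with $\theta'\in\Theta_k'$. Let $N=\sum_k\#\Theta_k'$. We define the \emph{absolute quasi-information criterion} by
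\[
\mathrm{AQIC}_k=\hat\cK_k+5\lambda p_k,\qquad \hat\cK_k=\min_{\theta\in\Theta'_k}\hat\Phi_{\theta,n},
\]
and let $\hat k$ be a minimizer.

\begin{thm}\label{ic}
Under the hypotheses of Theorem \ref{main}, the following statements hold together with probability at least $1-CN\exp(-T\lambda^{2+s_0/s})$.
\begin{itemize}
\item[(i)] $|\hat\cK_k-\cK_k|\le2\lambda$ for all $k$. In particular, the rule that rejects $\mathcal M_k$ when $\hat\cK_k>2\lambda$ retains every correct model and rejects every model with $\cK_k>4\lambda$.
\item[(ii)] $\cK_{\hat k}+5\lambda p_{\hat k}\le\min_k(\cK_k+5\lambda p_k)+4\lambda$.
\item[(iii)] Suppose that some model is correct, and let $p^*$ be the least complexity of a correct model. If every incorrect model has $\cK_k>(5p^*+4)\lambda$, then $\mathcal M_{\hat k}$ is correct and $p_{\hat k}=p^*$.
\end{itemize}
\end{thm}

For a fixed list of bounded Lipschitz parametrizations, $N$ is polynomial in $1/\lambda$. One may then take $\lambda$ to be a multiple of $(\log T/T)^{1/(2+s_0/s)}$. To select the arguments of all observed coefficients of a network, apply (i) with $N\le2d^2$. The resolution is then $(\log(dT)/T)^{1/(2+s_0/s)}$, up to a constant.

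\section{Lower bounds}\label{s:low}

In this section $c_i=I_m$, $X_0=0$, and the law of the noise is known. Estimators may use the continuous record on $[0,T]$.

\subsection{Optimality of the exponent}

Let $\mathcal A_s$ be the set of drifts $a:\R^d\to\R^d$ whose scalar components have norm $\|\cdot\|_s$ at most one.

\begin{thm}\label{low}
Let $d\ge4$. Suppose that Assumption \ref{a1} holds and that $\Sigma_i=\sigma^2I_m$ for all $i$, with $\sigma>0$. There is $C'=C'(d,s,\sigma)$ such that, for all $0<\lambda\le1/C'$ and all $n$ and $h$,
\[
\inf_{\hat\theta}\ \sup_{a\in\mathcal A_s}\PP_a\big(|\hat\theta-\pi_n(|a|^2)|>\lambda\big)\ge\frac14\exp\big(-C'T\lambda^{2+1/s}\big).
\]
If $T\le\lambda^{-(d-3)/(2s)}$, the supremum may be restricted to $\mathbb Z^d$-periodic drifts.
\end{thm}

For a periodic drift, $X$ is exponentially ergodic on the torus. At the critical horizon $T=\lambda^{-2-1/s}$, the condition on $T$ reads $d\ge4s+5$.

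Thus, for noise that also satisfies Assumption \ref{a3} and for $s\ge s_0$, the minimax rate lies between $T^{-1/(2+1/s)}$ and $T^{-1/(2+s_0/s)}$. This is so in every dimension $d\ge4$, and within the ergodic class when $d\ge4s+5$. The loss from the exponent $1/2$ is therefore of exact order $1/s$, whereas the exponent $4s/(4s+d)$ for independent data tends to zero as $d\to\infty$. We do not determine the best constant in front of $1/s$. Theorem \ref{low} does not cover pure-jump noise, for which faster rates may be possible.

\subsection{The case of diffusions}

Let $m=1$ and let the $Z^i$ be standard Wiener processes. Put
\[
g(x,y)=1+\tfrac12\sin x\cos y,\qquad b=\partial_x\log g .
\]
For $u\in\{\pm(d-1)^{-1/2}\}^{d-1}$ and $\phi\in[0,2\pi)$, consider the drift
\begin{equation}\label{ridge}
a_1(x)=b\big(x_1,\ u\cdot(x_2,\dots,x_d)+\phi\big),\qquad a_2=\dots=a_d=0 .
\end{equation}
Let $\bar\PP$ be the law obtained by drawing $(u,\phi)$ uniformly, and let $\PP_0$ be the law for $a=0$.

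\begin{thm}\label{brown}
Let $T\to\infty$, $h\to0$ and $d=d_n\ge2$. There are universal constants $\theta_*,\varepsilon_*>0$ with the following properties.
\begin{itemize}
\item[(i)] Under $\bar\PP$, $\pi_n(a_1^2)\to\theta_*$ in probability, and yet $X^1$ is a standard Wiener process.
\item[(ii)] If $T\le\varepsilon_*d$, then the laws of $(X_t)_{t\le T}$ under $\bar\PP$ are contiguous to those under $\PP_0$.
\end{itemize}
Hence no estimator of $\pi_n(a_1^2)$ based on $X^1$ alone is consistent under both laws. When $T\le\varepsilon_*d$, the same is true of estimators based on the whole path.
\end{thm}

Part (i) is an instance of the intertwining of Rogers and Pitman \cite{RP}, in the wave equation form of Pal and Shkolnikov \cite{PS}. We include a direct proof.

\begin{rem}
Now drive \eqref{ridge} by noises that satisfy Assumptions \ref{a1} and \ref{a3}. The pair $(X^1,\,u\cdot(X^2,\dots,X^d)+\phi)$ solves \eqref{sde} with $D=2$ and $D_0=1$, and its bounds do not depend on $d$ or $u$. Theorem \ref{main} then estimates $\pi_n(a_1^2)$ from $X^1$ alone, uniformly in $d$. For this family, small jumps reduce the required horizon from at least order $d$ to a constant.
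\end{rem}

\section{Proofs}\label{s:proofs}

\subsection{Estimates independent of the dimension}

For $0<\varepsilon\le1$, let $\|F\|_{k,\varepsilon}$ be \eqref{norm} with the terms of order $r$ multiplied by $\varepsilon^r$. By Leibniz' rule and the definition,
\begin{equation}\label{alg}
\|FG\|_{k,\varepsilon}\le2^k\|F\|_{k,\varepsilon}\|G\|_{k,\varepsilon},\qquad
\|F\|_{k+1,\varepsilon}=\sup|F|+\varepsilon\sum_j\|\partial_jF\|_{k,\varepsilon}.
\end{equation}
Let $\mathsf T_{i,z}F(x)$ be the value of $F$ after the block $x^i$ is replaced by $x^i+c_i(x)z$. Let $\cL$ be the generator of $X$.

\begin{lem}\label{calc}
Uniformly in $\varepsilon\in(0,1]$,
\begin{align}
\|\mathsf T_{i,z}F\|_{k,\varepsilon}&\le C(1+|z|)^k\|F\|_{k,\varepsilon}, && k\le s,\label{shift}\\
\|\cL F\|_{k,\varepsilon}&\le C\varepsilon^{-2}\|F\|_{k+2,\varepsilon}, && k\le s-2,\label{gen}\\
\Big|\E_xF(X_t)-\sum_{r<k}\frac{t^r}{r!}\cL^rF(x)\Big|&\le C(t/\varepsilon^2)^k\|F\|_{2k,\varepsilon}, && 2k\le s.\label{dyn}
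\end{align}
\end{lem}

\begin{proof}
We have $\partial_j\mathsf T_{i,z}F=\mathsf T_{i,z}\partial_jF+\{(\partial_jc_i)z\}\cdot\mathsf T_{i,z}\nabla_iF$ and $\sum_j\|\partial_jc_i\|_{s-1}\le K$. So \eqref{shift} follows from \eqref{alg} by induction on $k$.

Next, $\cL=\sum_i\cL_i$, where
\[
\cL_iF=a_i\cdot\nabla_iF+\frac12(c_i\Sigma_ic_i^\top)[\nabla_i^2F]
+\int\!\!\int_0^1(1-\theta)(\mathsf T_{i,\theta z}\nabla_i^2F)[(c_iz)^{\otimes2}]\,d\theta\,\nu_i(dz).
\]
By \eqref{shift} and Assumption \ref{a1}, $\|\cL_iF\|_{k,\varepsilon}\le C(\|\nabla_iF\|_{k,\varepsilon}+\|\nabla_i^2F\|_{k,\varepsilon})$. Summing over $i$ and using \eqref{alg} gives \eqref{gen}.

Finally, $k$ applications of Dynkin's formula bound the left-hand side of \eqref{dyn} by $t^k\sup|\cL^kF|$. Now apply \eqref{gen}.
\end{proof}

\subsection{Proof of Lemma \ref{spot}}

Omit the index $i$, and write $c_t=c_i(X_t)$ and $\beta=1/(2K_0)$. Put
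\[
\Psi(v)=\Sigma[v^{\otimes2}]+\int\rho(v\cdot z)\nu(dz),\qquad
\Psi^*(R)=R^2\tr\Sigma+\int\rho(R|z|)\nu(dz).
\]

\emph{Step 1: the deterministic set.}
We have $y\rho'(y)\le2\rho(y)$ for all $y$, and $y\rho'(y)\ge y^2/2$ for $|y|\le1$. For $R\ge K_0$ and $|e|=1$, Assumption \ref{a4} therefore gives
\[
\beta\Psi^*(R)\le\tfrac12R^2\lambda_{\min}\{V(1/R)\}\le R\,\partial_R\Psi(Re)\le2\Psi(Re)\le2\Psi^*(R).
\]
The same chain holds with $\Psi^*(R)$ in place of $\Psi(Re)$. So for $R\ge K_0$ the two functions are comparable, and their logarithms have slopes in $[\beta,2]$ as functions of $\log R$.

Also $\Psi^*(R)\le mR^2$, while $\Psi^*(1)\ge1/C$ by Assumption \ref{a1} and Jensen's inequality. Define $R_*$ by $\tau^2\Psi^*(R_*)=1$. For small $\ell$,
\[
(\sqrt m\,\tau)^{-1}\le R_*\le\tau^{-3/\beta},\qquad\text{and hence}\qquad hR_*^4\le1 .
\]
The star-shaped set $\mathcal B=\{v:\tau^2\Psi(v)\le1\}$ lies between the centred balls of radii $R_*$ and $CR_*$. Let $R_t(e)\in[R_*/C,CR_*]$ be the radius of $(c_t^\top)^{-1}\mathcal B$ in direction $e$.

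\emph{Step 2: one direction.}
Let $u$ be $\F_t$-measurable with $1\le|u|\le CR_*$. Apply \eqref{dyn} with $k=2$ and $\varepsilon=1/|u|$. It gives
\[
\E\big[\rho\big(u\cdot(X^i_{t_k}-X^i_{t_{k-1}})\big)\,\big|\,\F_{t_{k-1}}\big]=h\Psi(c_{t_{k-1}}^\top u)+r_k,\qquad|r_k|\le Ch^2R_*^4\le Ch .
\]
These conditional means are at most $Ch\tau^{-2}$. Since $\rho^2\le\rho$, the martingale part of $\hat\Psi_t(u)$ has conditional variance at most $C\tau$.

The function $\sqrt\rho$ is even and subadditive. By Minkowski's inequality, so is $\sqrt\Psi$. With $\epsilon_k=|c_{t_{k-1}}-c_t|\le C$, Step 1 yields
\[
\tau^2|\Psi(c_{t_{k-1}}^\top u)-\Psi(c_t^\top u)|\le C\{\tau^2\Psi^*(C\epsilon_kR_*)\}^{1/2}\le C(\epsilon_k^{\beta/2}+\tau).
\]
By \eqref{dyn}, $\E[\epsilon_k^2|\F_t]\le C\tau$. Altogether,
\[
\E\big[|\hat\Psi_t(u)-\tau^2\Psi(c_t^\top u)|\,\big|\,\F_t\big]\le C\tau^{\beta/4}.
\]

Take $u=\exp(\pm y)R_t(e)e$ with $0<y\le1$. Then $\tau^2\Psi(c_t^\top u)$ is at least $\exp(\beta y)$ for the upper sign, and at most $\exp(-\beta y)$ for the lower sign. As $\hat\Psi_t$ is nondecreasing along rays, Markov's inequality gives
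\begin{equation}\label{rad}
\PP\big(|\log\{\hat R_t(e)/R_t(e)\}|>y\,\big|\,\F_t\big)\le C\tau^{\beta/4}/y .
\end{equation}

\emph{Step 3: the median.}
For $y=1$ the bound \eqref{rad} is at most $1/4$. By the Azuma--Hoeffding inequality, the probability that this event occurs in at least half of the disjoint windows is at most $\exp(-\lfloor T/\tau\rfloor/8)\le\exp(-T)$. Otherwise $\bar R_i\in[R_*/C,CR_*]$. Let $\mathcal R_i$ consist of the powers of $2$ in this interval.

\emph{Step 4: the matrix.}
Fix $\bar R\in\mathcal R_i$. Put $U=\chol\{\mathcal I(\mathcal B/\bar R)^{-1}\}$ and $\mathcal B_t=(c_t^\top)^{-1}\mathcal B/\bar R$. Then $|U|+|U^{-1}|\le C$ and $\mathcal I(\mathcal B_t)^{-1}=(c_tU)^{\otimes2}$. By triangularity, $\chol\{\mathcal I(\mathcal B_t)^{-1}\}=c_tU$.

The truncation puts the eigenvalues of $\mathcal I(\hat{\mathcal B}_t)$ in $[\Lambda^{-2m-2}/C,\Lambda^2]$. This proves $|\varphi(\hat c_t)|\le C/\ell$.

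A star-shaped set with radii $\varrho(e)$ has volume $m^{-1}\int\varrho^m\,de$ and unnormalized second moment $(m+2)^{-1}\int\varrho^{m+2}e^{\otimes2}\,de$. The radii of $\mathcal B_t$ lie in $[1/C,C]\subset[\Lambda^{-1},\Lambda]$. Use \eqref{rad} with $y=\tau^{\beta/8}\le2\ell^{2M}$, together with Fubini's theorem. It follows that these two quantities differ between $\hat{\mathcal B}_t$ and $\mathcal B_t$ by at most $C\Lambda^{m+2}\ell^{2M}\le C\ell^{2M-2}$ in conditional mean.

As a function of the two quantities, $\varphi(\hat c_t)$ is $C$-Lipschitz within distance $1/C$ of their values at $\mathcal B_t$. Outside this neighbourhood we use the bound $C/\ell$ and Markov's inequality. The conditional mean error is thus at most $C\ell^{2M-3}\le C\ell^{M+1}$. \qed

\subsection{Proof of Proposition \ref{words}}

\emph{Step 1: one probe.}
A probe has $f=G(\cdot/r)$ with $G\in C_c^\infty$ from a fixed finite family and $r\in\{\ell,1/\ell\}$. Consider $w(x,y)=r^{-1}\bar c_i(x)^{-1}(y^i-x^i)$ on $\R^{2d}$. For any partial derivative $\partial$,
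\[
\partial w=r^{-1}\bar c_i^{-1}\partial(y^i-x^i)-\bar c_i^{-1}(\partial\bar c_i)\,w .
\]
The first term is nonzero for only $2m$ derivatives, and $\ell/r\le1$. The entries of $\nabla G(w)$ and $\nabla G(w)w^\top$ are again $C_c^\infty$ functions of $w$. Induction using \eqref{alg} therefore gives $\|G(w)\|_{s,\ell}\le C$.

Let $Q_tF(x)$ be the expectation in \eqref{probe}, and put $\tilde F(x,y)=G(w(x,y))F(y)$. Let $\cL$ act on $y$. The proof of \eqref{gen} applies on $\R^{2d}$, because $x$ can be regarded as additional blocks with zero coefficients. Restriction to the diagonal $y=x$ does not increase the norms, and $\tilde F(x,x)=0$. Hence, for $1\le k\le M$, Lemma \ref{calc} gives
\begin{equation}\label{step}
\sup\Big|Q_tF-\sum_{j=1}^{k-1}t^jF^{(j)}\Big|\le C(t/\ell^2)^k\|F\|_{2k,\ell},
\qquad
\|F^{(j)}\|_{2(k-j),\ell}\le C\ell^{-2j}\|F\|_{2k,\ell}.
\end{equation}
Here $F^{(j)}(x)=\cL^j\tilde F(x,x)/j!$. In particular, $F^{(1)}$ is the probe applied to $F$.

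\emph{Step 2: a word.}
Let $Y_t^0$ be $Y_t$ with each $\hat c_{i,u}$ replaced by $\bar c_i(X_u)$. By the Markov property, $\E[Y^0_t(\delta')|\F_t]=F_{\delta'}(X_t)$ for any step $\delta'$. The function $F_{\delta'}$ is obtained from $\mathsf W1$ by replacing each probe with its $Q_{\delta'}$. We claim that
\begin{equation}\label{exp}
\sup\Big|F_{\delta'}-\sum_{j=p}^{M-1}\delta'^{\,j}G_j\Big|\le C(\delta'/\ell^2)^M,
\qquad \|G_j\|_{2(M-j),\ell}\le C\ell^{-2j},\qquad G_p=\mathsf W1,
\end{equation}
with functions $G_j$ that do not depend on $\delta'$.

This is clear for the empty word. A multiplier added on the left preserves it, since $\|\varphi(\bar c_i)\|_s\le C$. For a probe added on the left, apply \eqref{step} to each $G_j$ with $k=M-j$, and use $\sup|Q_{\delta'}F|\le C\sup|F|$ for the old remainder. This proves \eqref{exp}, and with it the bound on $\mathsf W1$.

\emph{Step 3: the estimated scale.}
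Both $G(\hat c_{i,u}^{-1}y)$ and $G(\bar c_i(X_u)^{-1}y)$ vanish for $|y|>C/\ell$. So their difference is at most $C\ell^{-1}|\hat c_{i,u}^{-1}-\bar c_i(X_u)^{-1}|$ for every $y$. The probe factors are bounded by $C$ and the multiplier factors by $C/\ell$. Lemma \ref{spot} now gives
\[
\E\big[|Y_t(j\delta)-Y_t^0(j\delta)|\,\big|\,\F_t\big]\le C\ell^{M-q'},\qquad j\le M .
\]
Combine this with \eqref{exp}, the choice of the $\varpi_j$, and $\ell^3\le\delta\le2\ell^3$. We obtain
\[
|\Xi_t|\le C\ell^{-4q'},\qquad\big|\E[\Xi_t|\F_t]-\mathsf W1(X_t)\big|\le C\ell^{M-4q'}.
\]

\emph{Step 4: concentration.}
The variables $\xi_k=\omega(X_{t_k})(\Xi_{t_k}-\E[\Xi_{t_k}|\F_{t_k}])$ are $\F_{t_{k+L}}$-measurable and bounded by $A=C\ell^{-4q'}$. Along each residue class modulo $L$ they are martingale differences. H\"older's inequality and Hoeffding's lemma give
\[
\E\exp\Big(\zeta\sum_k\xi_k\Big)\le\exp(\zeta^2LnA^2/2),\qquad\zeta\in\R .
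\]
Since $Lh\le1$, it follows that $\PP(|n^{-1}\sum_k\xi_k|>\sqrt2A\ell^M)\le2\exp(-T\ell^{2M})$. The indices $k>n-L$ contribute at most $C\ell^{-2q'}/T\le C\ell^{2M-2q'}$ to $\pi_n(\omega\,\mathsf W1)$. \qed

\subsection{Proof of Lemma \ref{ops}}

Let $\mathsf P$ be the probe with test function $f$. The function $\tilde F$ above vanishes on $\{y^i=x^i\}$, so only $\cL_i$ contributes to $\mathsf PF(x)=\cL\tilde F(x,x)$. With $\bar{\mathsf T}_z=\mathsf T_{i,U_iz}$, we find
\begin{align}
\mathsf P1&=\nabla f(0)^\top\bar c^{-1}a_i+\frac12\bar\Sigma[\nabla^2f(0)]+\int\{f(z)-\nabla f(0)^\top z\}\bar\nu(dz),\label{one}\\
\mathsf PF&=(\mathsf P1)F+\nabla f(0)^\top\bar\Sigma\,\bar c^{\,\top}\nabla_iF+\int f(z)(\bar{\mathsf T}_zF-F)\,\bar\nu(dz).\label{two}
\end{align}
By \eqref{one}, the quantities $\mu(P)$, $\mathsf m$ and $\mathsf v$ are constant, with $|\mu(P)|\le C\ell^{-2}$ and $|\mathsf m|\le C\ell^{-1}$.

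Put
\[
\mathsf d_\alpha F=\frac{\ell^{|\alpha|}}{\alpha!}\,\partial_z^\alpha\bar{\mathsf T}_zF\Big|_{z=0},
\qquad\text{so that}\qquad(\mathsf d_\alpha)_{|\alpha|=1}=\ell\,\bar c^{\,\top}\nabla_i .
\]
For $|z|\le2$, Taylor's formula with integral remainder and \eqref{shift} give
\[
\bar{\mathsf T}_z=1+\sum_\alpha(z/\ell)^\alpha\mathsf d_\alpha+O(|z|^{M+1}).
\]
Insert this into \eqref{two}, and note that $\int_{|z|\le2\ell}|z|^{M+1}\bar\nu(dz)\le C\ell^{M-1}$. The result is
\begin{equation}\label{tay}
[P]=[P]1+\sum_\alpha\mu(Pz^\alpha)\,\mathsf d_\alpha+O(\ell^{M-1}).
\end{equation}
Here the Gaussian term of \eqref{two} is accounted for by the Gaussian parts of the $\mu(Pz^\alpha)$ with $|\alpha|=1$. For $|\alpha|\ge2$ these constants have no Gaussian part.

For a unit vector $w$, let $P_w(z)=\sum_\alpha w_\alpha z^\alpha$. Then
\[
w^\top Hw\ge\ell^{-2}\int_{|z|\le\ell}|z|^2P_w(z/\ell)^2\,\bar\nu(dz)\ge\ell^\gamma/C .
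\]
The last step is Assumption \ref{a3} with $r=\ell/C$, after the change of variables given by $U_i$. Thus $|H^{-1}|\le C\ell^{-\gamma}$.

Taking $P=|z|^2z^\alpha$ in \eqref{tay}, we obtain $\mathsf e_\alpha=\mathsf d_\alpha+O(\ell^{M-1-\gamma})$. This proves the claim for $\mathsf D$. Taking $P=z$, we obtain
\[
\mathsf A=\bar c\,\ell^{-1}[z]^+1+O(\ell^{M-2-\gamma})
=a_i+\bar c\int z\{\chi(\ell z)-1\}\bar\nu(dz)+O(\ell^{M-2-\gamma}).
\]
The integral is at most $C\ell^M$ in norm, by Assumption \ref{a1}.

For the same reason, $\mathsf v=\bar\Sigma+\int z^{\otimes2}\chi(\ell z)\bar\nu(dz)$ is within $C\ell^M$ of $\E[(\bar Z_1^i)^{\otimes2}]=(U_i^{-1})^{\otimes2}$. Hence $|\chol(\mathsf v)-U_i^{-1}|\le C\ell^M$. This proves the remaining claims. \qed

\subsection{Proof of Theorem \ref{main}}

It is enough to bound the error for one term $\omega\Phi_0$ by $C\ell^{M-B+1}=C\ell\lambda$. Indeed, there are at most $K$ terms and $\ell$ is small.

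The monomial $\Phi_0$ involves at most $q$ blocks. Outside an event of probability $q\exp(-T)$, their normalizations $\bar R_i$ take one of at most $C$ non-random joint values. By a union bound, we may freeze these values.

Let $\tilde\Phi_0$ be the function obtained in step (ii) of the construction, after applying the words to $1$. We have $q(M+1)\le s$, so Lemma \ref{ops} can be applied to each of the at most $q$ operators in a composition. It gives
\[
\sup|\tilde\Phi_0-\Phi_0|\le C\ell^{M-2-\gamma}.
\]

At most $C$ words occur in step (iii). With probability at least $1-C\exp(-T\ell^{2M})$, Proposition \ref{words} controls all of them. We work on this event.

The case $q'=1$ shows that the estimates of $\mu(P)$, $\mathsf m$ and $\mathsf v$ have errors at most $C\ell^{M-4}$, $C\ell^{M-5}$ and $C\ell^{M-6}$, respectively. The required inverses and Cholesky factors therefore exist, and $H^{-1}$ is estimated with error at most $C\ell^{M-4-2\gamma}$.

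Put $\Gamma=\gamma+4$. Each entry of $\mathsf D$, $\mathsf A$ and $\mathsf C_\varphi$ is a linear combination of words with at most one multiplier and at most one probe. The coefficients are bounded by $C\ell^{-\Gamma}$ and are estimated with error at most $C\ell^{M-2\Gamma}$. The worst case in both bounds is a coefficient of the form $\ell\,\mu H^{-1}\mu$ or $\ell^{-1}H^{-1}\mu$.

A product of at most $q$ such coefficients is bounded by $C\ell^{-q\Gamma}$ and has error at most $C\ell^{M-(q+1)\Gamma}$. The total error is thus at most
\[
C\big(\ell^{M-2-\gamma}+\ell^{-q\Gamma}\ell^{M-4q}+\ell^{M-(q+1)\Gamma}\ell^{-2q}\big)\le C\ell^{M-B+1}.
\]
The first inequality in \eqref{tune} now gives \eqref{dev}.

For constant scales, Lemma \ref{spot} is not needed. The only condition on $h$ is then $h\le\ell^3$, which follows from the last inequality in \eqref{tune}. \qed

\subsection{Proof of Theorem \ref{ic}}

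Apply \eqref{dev} to the $N$ polynomials indexed by the sets $\Theta'_k$. Passing from $\Theta_k'$ to $\Theta_k$ costs at most another $\lambda$, so (i) holds. Part (ii) follows from (i) and the definition of $\hat k$.

In (iii), the right-hand side of (ii) is at most $(5p^*+4)\lambda$. This excludes all incorrect models. Since the complexities are integers, it also forces $p_{\hat k}\le p^*$. \qed

\subsection{Proof of Theorem \ref{low}}

Constants in this proof depend on $(d,s,\sigma)$. Write $x'=(x_1,\dots,x_{d-1})$. Fix a smooth $\psi$ on $\R^{d-1}$ that is positive on $(0,1)^{d-1}$ and zero elsewhere. For $r$ with $1/r\in\mathbb N$, put
\[
\psi_{jk}(x)=\psi\big(x'/r-k-(j/d)(1,\dots,1)\big),\qquad 1\le j\le d,\quad k\in\mathbb Z^{d-1}.
\]
In the periodic case, sum together those functions whose indices $k$ agree modulo $1/r$.

For signs $\eta_{jk}=\pm1$, let the $j$th component of $a^\eta$ be $\epsilon\sum_k\eta_{jk}\psi_{jk}$. Here $\epsilon=r^s/C$, with $C$ so large that $a^\eta\in\mathcal A_s$.

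Each of the $d-1$ coordinates of $x'/r$ is at distance less than $1/(2d)$ from $j/d+\mathbb Z$ for at most one $j$. So there is a $j$ for which none of them is. It follows that $|a^\eta(x)|^2\ge c_0\epsilon^2$ for all $x$, with a constant $c_0>0$. Choose $1/r$ as the largest integer with $c_0\epsilon^2\ge3\lambda$. Then $r$ is of exact order $\lambda^{1/(2s)}$, and $\pi_n(|a^\eta|^2)\ge3\lambda$ on every path.

Under $\PP_0$, where $a=0$, write the Gaussian part of $X$ as $\sigma w$. Let
\[
\xi_{jk}=\frac\epsilon\sigma\int_0^T\psi_{jk}(X_t)\,dw_t^j,\qquad
\langle\xi_{jk}\rangle=\frac{\epsilon^2}{\sigma^2}\int_0^T\psi_{jk}(X_t)^2\,dt .
\]
Only finitely many of these are nonzero on each path. By Girsanov's theorem, the mixture $\bar\PP$ over independent uniform signs has density $\prod_{j,k}\cosh(\xi_{jk})\exp(-\langle\xi_{jk}\rangle/2)$.

We use $\E_0\xi_{jk}^2=\E_0\langle\xi_{jk}\rangle$, the inequality $\log\cosh y\ge y^2/2-y^4/12$, and the Burkholder--Davis--Gundy inequality. They give
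\[
\mathrm{KL}(\PP_0\,\|\,\bar\PP)\le C\sum_{j,k}\E_0\langle\xi_{jk}\rangle^2
\le C\epsilon^4\,T\int_0^T\PP_0(|X'_t|_\infty\le r)\,dt .
\]
In the periodic case the distance is taken on the torus.

Condition on the jumps. The Gaussian density then bounds the last probability by $C\min\{1,(r/\sqrt t)^{d-1}\}$, with an additional $Cr^{d-1}$ on the torus. Since $d-1\ge3$, the integral is at most $Cr^2$, with an additional $CTr^{d-1}$ on the torus. The latter is also at most $Cr^2$ under the stated condition on $T$. Hence
\[
\mathrm{KL}(\PP_0\,\|\,\bar\PP)\le CT\epsilon^4r^2\le CT\lambda^{2+1/s}.
\]

The Bretagnolle--Huber inequality \cite[Chapter 2]{Tsy} states that $\PP_0(A)+\bar\PP(A^c)\ge\frac12\exp\{-\mathrm{KL}(\PP_0\|\bar\PP)\}$ for every event $A$. Take $A=\{\hat\theta>\lambda\}$. \qed

\subsection{Proof of Theorem \ref{brown}}

\subsubsection{Proof of (i)}
Let $Y=u\cdot(X^2,\dots,X^d)+\phi$, taken modulo $2\pi$. Under $\bar\PP$, the pair $(X^1,Y)$ modulo $2\pi$ is an elliptic diffusion on the torus, and its law does not depend on $d$. Its invariant density is positive. The ergodic theorem and $h\to0$ give $\pi_n(a_1^2)\to\theta_*>0$.

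Under $\PP_0$, with $\phi$ independent and uniform, $Y$ is a stationary Brownian motion on the circle, independent of $X^1$. The likelihood ratio for \eqref{ridge} is
\[
L_T=\exp\Big(\int_0^Tb(X^1_t,Y_t)\,dX^1_t-\frac12\int_0^Tb(X^1_t,Y_t)^2\,dt\Big).
\]
Put $b^*=\partial_y\log g$. We have $g(0,\cdot)=1$ and $\partial_x^2g/g=\partial_y^2g/g=\partial_yb^*+(b^*)^2$. It\^o's formula for $\log g$ therefore yields
\[
L_T=g(X^1_T,Y_T)\exp\Big(-\int_0^Tb^*\,dY-\int_0^T\partial_yb^*\,dt-\frac12\int_0^T(b^*)^2\,dt\Big).
\]

Let $\check Y_t=Y_{T-t}$. Comparing Riemann sums shows that the first two terms in the exponent equal $\int_0^Tb^*(X^1_{T-t},\check Y_t)\,d\check Y_t$. Given $X^1$, the process $\check Y$ is a Brownian motion with uniform starting point. So the exponential has conditional mean one given $(X^1,Y_T)$, and
\begin{equation}\label{mean}
\E_0[L_T\,|\,X^1]=\frac1{2\pi}\int_0^{2\pi}g(X^1_T,y)\,dy=1 .
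\end{equation}
Thus $X^1$ has the same law under $\bar\PP$ as under $\PP_0$.

\subsubsection{Proof of (ii)}
It suffices to bound the second moment of the likelihood ratio of the mixture. This moment equals $\E\,\Upsilon_T(u\cdot u')$, where $u'$ is an independent copy of $u$ and $\Upsilon_T(r)=\E_0[L_TL'_T]$. Here $L_T'$ is formed from a process $Y'$ in place of $Y$. The Brownian motions $Y$ and $Y'$ have correlation $r$ and independent uniform starting points.

On the three-dimensional torus, write $b'=b(x,y')$ and
\[
\mathcal G_r=\tfrac12(\partial_x^2+\partial_y^2+\partial_{y'}^2)+r\,\partial_y\partial_{y'}+(b+b')\partial_x+bb' .
\]
Suppose that $\psi>0$ is smooth and $\mathcal G_r\psi\le\zeta\psi$. By It\^o's formula, $\exp(-\zeta t)L_tL_t'\psi(X^1_t,Y_t,Y'_t)$ is a supermartingale. Hence
\begin{equation}\label{fk}
\Upsilon_T(r)\le\exp(\zeta T)\,\max\psi/\min\psi .
\end{equation}
If $\mathcal G_r\psi=\zeta\psi$, the process is a martingale, and $\Upsilon_T(r)$ is of exact order $\exp(\zeta T)$.

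We use the Krein--Rutman theorem for smooth elliptic operators on a torus \cite[Section 4.11]{Pin}. It states that $\mathcal G_0$ and its adjoint have a common simple real eigenvalue, with smooth positive eigenfunctions $\psi_0$ and $\psi_0^*$. By \eqref{mean}, $\Upsilon_T(0)=1$ for all $T$. So this eigenvalue is zero.

The operator $\mathcal G_0$ commutes with the reflection $y'\mapsto-y'$. Therefore $\psi_0$ and $\psi^*_0$ are even in $y'$, and $\partial_y\partial_{y'}\psi_0$ is orthogonal to $\psi_0^*$. By the Fredholm alternative, there is a smooth $\psi_1$ with $\mathcal G_0\psi_1=-\partial_y\partial_{y'}\psi_0$. Then
\[
\mathcal G_r(\psi_0+r\psi_1)=r^2\,\partial_y\partial_{y'}\psi_1 .
\]
Apply \eqref{fk} with $\psi=\psi_0+r\psi_1$ for small $|r|$, and with $\psi=1$ for the remaining $r$. This gives $\Upsilon_T(r)\le C\exp(CTr^2)$ on $[-1,1]$, with a universal $C$.

Finally, $u\cdot u'$ is the average of $d-1$ independent signs. It is sub-Gaussian with variance factor $1/(d-1)$, so
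\[
\E\exp\{CT(u\cdot u')^2\}\le\Big(1-\frac{2CT}{d-1}\Big)^{-1/2}\le\sqrt2
\qquad\text{for }T\le\frac{d}{8C}.
\]
The second moments are bounded, and contiguity follows from the Cauchy--Schwarz inequality. \qed

\begin{thebibliography}{99}

\bibitem{Aka} H.~Akaike. Information theory and an extension of the maximum likelihood principle. In \emph{Second International Symposium on Information Theory}, pages 267--281. Akad\'emiai Kiad\'o, 1973.

\bibitem{BI} J.~Bento and M.~Ibrahimi. Support recovery for the drift coefficient of high-dimensional diffusions. arXiv:1308.4077, 2013.

\bibitem{BR} P.~J. Bickel and Y.~Ritov. Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a Ser. A}, 50:381--393, 1988.

\bibitem{BM} L.~Birg\'e and P.~Massart. Estimation of integral functionals of a density. \emph{Ann. Statist.}, 23:11--29, 1995.

\bibitem{BGS} G.~Bresler, D.~Gamarnik, and D.~Shah. Learning graphical models from the Glauber dynamics. \emph{IEEE Trans. Inform. Theory}, 64:4072--4080, 2018.

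\bibitem{BrR} J.~Brutsche and A.~Rohde. Sharp adaptive and pathwise stable similarity testing for scalar ergodic diffusions. arXiv:2203.13776, 2022.

\bibitem{CD} L.~Comminges and A.~Dalalyan. Tight conditions for consistency of variable selection in the context of high dimensionality. \emph{Ann. Statist.}, 40:2667--2696, 2012.

\bibitem{DR} A.~Dalalyan and M.~Rei\ss. Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Related Fields}, 137:25--47, 2007.

\bibitem{DJ} N.~Dexheimer and N.~Jeszka. Sparse estimation for high-dimensional L\'evy-driven Ornstein--Uhlenbeck processes from discrete observations. arXiv:2603.06176, 2026.

\bibitem{EM} S.~Eguchi and H.~Masuda. Gaussian quasi-information criteria for ergodic L\'evy driven SDE. arXiv:2203.04039, 2022.

\bibitem{EU} S.~Eguchi and Y.~Uehara. Schwartz-type model selection for ergodic stochastic differential equation models. \emph{Scand. J. Stat.}, 48:950--968, 2021.

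\bibitem{GMM} J.~Gaitonde, A.~Moitra, and E.~Mossel. Bypassing the noisy parity barrier: learning higher-order Markov random fields from dynamics. arXiv:2409.05284, 2024.

\bibitem{Gei} P.~Geiger, K.~Zhang, M.~Gong, D.~Janzing, and B.~Sch\"olkopf. Causal inference by identification of vector autoregressive processes with hidden components. In \emph{Proceedings of the 32nd International Conference on Machine Learning}, 2015.

\bibitem{IS} Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer, 2003.

\bibitem{KK} M.~Kleptsyna and Yu.~A. Kutoyants. On asymptotically distribution free tests with parametric hypothesis for ergodic diffusion processes. arXiv:1305.3382, 2013.

\bibitem{Lig} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{MPP} D.~Marushkevych, F.~Pina, and M.~Podolskij. Consistent support recovery for high-dimensional diffusions. arXiv:2501.16703, 2025.

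\bibitem{PS} S.~Pal and M.~Shkolnikov. Intertwining diffusions and wave equations. arXiv:1306.0857, 2013.

\bibitem{Pin} R.~G. Pinsky. \emph{Positive Harmonic Functions and Diffusion}. Cambridge University Press, 1995.

\bibitem{RH} C.~O. Recke and N.~R. Hansen. Identifiability and estimation in continuous Lyapunov models. arXiv:2603.17142, 2026.

\bibitem{RTLV} J.~Robins, E.~Tchetgen Tchetgen, L.~Li, and A.~van~der Vaart. Semiparametric minimax rates. \emph{Electron. J. Stat.}, 3:1305--1321, 2009.

\bibitem{RP} L.~C.~G. Rogers and J.~W. Pitman. Markov functions. \emph{Ann. Probab.}, 9:573--582, 1981.

\bibitem{Sch} G.~Schwarz. Estimating the dimension of a model. \emph{Ann. Statist.}, 6:461--464, 1978.

\bibitem{SWMM} E.~Shen, T.~Wu, M.~Majid, and A.~Moitra. Learning Gaussian graphical models from a Glauber trajectory without mixing. arXiv:2606.31230, 2026.

\bibitem{Tsy} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

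\bibitem{Uch} M.~Uchida. Contrast-based information criterion for ergodic diffusion processes from discrete observations. \emph{Ann. Inst. Statist. Math.}, 62:161--187, 2010.

\end{thebibliography}

\end{document}
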